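\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CCL}{\mathcal{C}^{\mathbf{L}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\indGSV}{{\rm ind}_{\rm GSV}}

\title{Homological and GSV indices of collections of 1-forms: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Gorsky and Gusein-Zade identifies the homological index of a collection of 1-forms on an
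isolated complete intersection singularity with its GSV-index. We give a short proof, which translates
the matrices defining the GSV-index by generic constant matrices. The tensor product in the definition of
the homological index has to be the derived one. We show that with the ordinary tensor product the two
indices differ by an explicit invariant of the singularity, which equals $3$ for the quadratic cone in $\C^3$.
\end{abstract}

\maketitle

\section{Introduction.}

The index of a zero of a holomorphic 1-form on a manifold is both an intersection number and the Euler
characteristic of a Koszul complex. On an isolated complete intersection singularity (ICIS) the first
description leads to the GSV-index and the second to the homological index. The two are still
equal: \cite{EGS}.

Chern numbers other than the top one are localized by collections of 1-forms, divided into $s$ groups.
The GSV-index of a collection was introduced in \cite{EG}. Gorsky and Gusein-Zade defined its homological
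index as the Euler characteristic of a tensor product of $s$ complexes. Their main theorem
\cite[Theorem 19]{GGZ} states that on an ICIS these indices coincide; see also the survey \cite{Survey}.
The only proof known to us is the original one. It establishes vanishing theorems for Eagon--Northcott
complexes and, by induction over Cohen--Macaulay degeneracy loci, for their tensor products. It then
cancels the contributions of two torsion modules.

The statement needs a correction. The tensor product written in \cite{GGZ} is the ordinary one, and with
this literal reading the theorem is false: in Example~\ref{ex} the indices are $5$ and $2$. The last step
of the proof in \cite{GGZ} treats the tensor product as exact in each factor, which calls for the derived
tensor product. Here we prove the theorem for the derived product, with no additional hypotheses
(Theorem~\ref{main}). We also find the exact value of the literal index (Corollary~\ref{cor}).
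The two readings agree for a single 1-form and on a smooth germ.

The idea is to resolve the complex of \cite{GGZ} by a free complex which makes sense when the differentials
of the equations of the ICIS are replaced by arbitrary columns of functions. These columns can then be
perturbed together with the 1-forms, while the variety stays fixed. After a generic perturbation the
singular point contributes nothing, and each point counted by the GSV-index contributes~$1$. Neither the
vanishing theorems nor the torsion modules are needed.

The ingredients have the following sources. The use of conservation of number to compare the two indices
goes back to \cite{GM} and \cite{EGS}; for collections on a smooth germ it is indicated in
\cite[Section 4]{GGZ}. The resolutions of the modules of differential forms, which we reprove, are due to
Lebelt and Weyman \cite{Lebelt,Weyman}. They were applied to indices in \cite{Al} and \cite{GGZ}, and our
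free complex is a variant of the bicomplex in \cite[Section 5.3]{GGZ}.

\section{GSV-index of a collection of forms.}

Let $(X,0)=\{f_1=\ldots=f_p=0\}\subset(\C^N,0)$ be an ICIS of dimension $n=N-p\ge 1$. Its local ring
$R=\CO_{X,0}$ has depth $n$. Fix positive integers $k_1,\ldots,k_s$ with sum $n$, and put $m_i=n-k_i+1$.
A collection $\{\omega^{(i)}_j\}$ consists of $s$ tuples
$\omega^{(i)}=(\omega^{(i)}_1,\ldots,\omega^{(i)}_{m_i})$ of holomorphic 1-forms on $(\C^N,0)$.
We write 1-forms as columns of their coefficients and put $df=(df_1,\ldots,df_p)$.

Let $\CM$ be the vector space of $s$-tuples of complex matrices of sizes $N\times(p+m_i)$. The tuples in
which every matrix has linearly dependent columns form an irreducible variety $D\subset\CM$ of codimension
$\sum k_i=n$. Consider the map
$$
\Psi=(\Psi_1,\ldots,\Psi_s):X\to\CM,\qquad \Psi_i=(df,\omega^{(i)}).
$$
The collection has an {\em isolated singular point} if $\Psi^{-1}(D)\subset\{0\}$ near the origin. Its
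{\em GSV-index} is then the local intersection number of $\Psi$ with $D$. Thus, if a small perturbation of
$\Psi$ meets $D$ only at smooth points of $X$ and of $D$, and does so transversally, the index is the
number of these points of $X$. By \cite{EG}, an equivalent definition is
\begin{equation}\label{gsv}
\indGSV(\{\omega^{(i)}_j\};X,0)=\dim_\C R/I,
\end{equation}
where the ideal $I$ is generated by the maximal minors of $\Psi_1,\ldots,\Psi_s$.

\section{Homological index of a collection of forms.}

Let $E$ be a module over a commutative $\C$-algebra $A$ and let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be a
tuple of its elements. We write $E/\alpha$ for the quotient by the submodule they generate. Attach a
variable $u_l$ to each $\alpha_l$, and let $\C[u]_t$ be the space of homogeneous polynomials of degree $t$.
For $j\ge0$ define a chain complex $K^j(E;\alpha)$ by
$$
K^j_t(E;\alpha)=\wedge^{j-t}E\otimes_\C\C[u]_t\quad(0\le t\le j),\qquad
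d(\beta\otimes\varphi)=\sum_l(\beta\wedge\alpha_l)\otimes\frac{\partial\varphi}{\partial u_l}.
$$
Here $d^2=0$ because the $\alpha_l$ anticommute and the derivatives commute. The zeroth homology
is $\wedge^j(E/\alpha)$.

The modules of differential forms on $X$ are $\Om^1=R^N/df$ and $\Om^j=\wedge^j\Om^1$. The complex
$\CC^{(i)}$ of \cite{GGZ} is $K^{k_i-1}(\Om^1;\omega^{(i)})$, placed in degrees $1,\ldots,k_i$, followed by
the map
$$
\CC^{(i)}_1=\Om^{k_i-1}\to\CC^{(i)}_0=\Om^n,\qquad
\beta\mapsto\beta\wedge\omega^{(i)}_1\wedge\ldots\wedge\omega^{(i)}_{m_i}.
$$
Put
$$
\CC=\CC^{(1)}\otimes_R\cdots\otimes_R\CC^{(s)},\qquad
\CCL=\CC^{(1)}\Lotimes_R\cdots\Lotimes_R\CC^{(s)}.
$$
To compute $\CCL$, one replaces each factor by a free resolution, that is, by a quasi-isomorphic complex of
free modules in non-negative degrees. The homology of the product does not depend on these choices.

For a complex with finite-dimensional total homology we write $\chi=\sum_t(-1)^t\dim_\C H_t$.
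We call $\chi(\CCL)$ the {\em homological index} of the collection. The number written in
\cite[Definition 15]{GGZ} is $\chi(\CC)$; we return to it in Section~\ref{sec:ordinary}.

\section{The case of complete intersections.}

\begin{theorem}\label{main}
For any collection $\{\omega^{(i)}_j\}$ of holomorphic 1-forms with an isolated singular point on an
ICIS $(X,0)$, the total homology of $\CCL$ is finite-dimensional and
$$
\chi(\CCL)=\indGSV(\{\omega^{(i)}_j\};X,0).
$$
\end{theorem}

We use two general facts about complexes of free modules of finite rank.

\smallskip
\noindent{\em Acyclicity lemma} (\cite[Lemme I.1.8]{PS}). Let $0\to F_j\to\cdots\to F_0$ be such a complex
over a Noetherian local ring of depth at least $j$. If its homology in positive degrees has finite length,
then this homology is zero.

\smallskip
\noindent{\em Conservation of number} (\cite{GG}). Let $T$ be a neighbourhood of $0$ in a complex vector
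space. Let $\CL$ be a bounded complex of free $\CO_{X\times T}$-modules of finite rank whose homology has
support finite over $T$. Denote by $\CL_{a,x}$ the stalk at $x$ of its restriction to $X\times\{a\}$. Then,
for a small neighbourhood $U$ of $0$ in $X$ and all sufficiently small $a$, one has
$\chi(\CL_{0,0})=\sum_{x\in U}\chi(\CL_{a,x})$.

\subsection{A cancellation lemma}

Let $\eta$ and $\omega$ be two tuples in $E$, with attached variables $v$ and $u$ respectively. Reducing
modulo $\eta$ and setting $v=0$ gives a chain map
$$
q:K^j(E;\eta,\omega)\to K^j(E/\eta;\omega).
$$

\begin{lemma}\label{cancel}
The map $q$ is a quasi-isomorphism in each of the following cases:
\begin{itemize}
\item[(a)] $E$ is free and $\eta$ is part of a basis;
\item[(b)] $A=R$, $E=R^N$, $\eta=df$ and $j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Filter both complexes by the degree in $u$. On the $t$-th graded piece, $q$ is the map
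$K^{j-t}(E;\eta)\to\wedge^{j-t}(E/\eta)$ tensored with $\C[u]_t$. So in both cases it is enough to show
that the complexes $K^j(E;\eta)$ have no homology in positive degrees.

(a) Let $E'$ be spanned by the other basis vectors, and write $dv_l$ for $\eta_l$. Up to signs,
$\bigoplus_jK^j(E;\eta)$ is the tensor product over $\C$ of $\wedge^\bullet E'$ and the de Rham complex of
$\C[v]$. By the Poincar\'e lemma, the homology of the latter consists of the constants.

(b) At the points of $X\setminus\{0\}$ the tuple $df$ is part of a basis. By (a), the homology of
$K^j(R^N;df)$ in positive degrees is supported at the origin, so it has finite length. Since $j\le n$, it
vanishes by the acyclicity lemma.
\end{proof}

\subsection{The complex of a matrix}

Let $1\le k\le n$, $m=n-k+1$ and $E=A^N$. Let
$B=(\eta_1,\ldots,\eta_p,\omega_1,\ldots,\omega_m)$ be an arbitrary $N\times(p+m)$ matrix over $A$. Define
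$$
\theta:K^{k-1}(E;\eta,\omega)\to K^n(E;\eta),\qquad
\beta\otimes\varphi(v,u)\mapsto(\omega_1\wedge\ldots\wedge\omega_m\wedge\beta)\otimes\varphi(v,0).
$$
This is a chain map, since $\omega_1\wedge\ldots\wedge\omega_m$ annihilates each $\omega_l$. Let $L(B)$ be
its mapping cone. It is a bounded complex of free $A$-modules of finite rank. Its terms do not depend on
$B$, and its differentials are polynomial in the entries of $B$.

\begin{lemma}\label{cone}
{\rm(a)} For $A=R$ and $k=k_i$, the complex $L(\Psi_i)$ is a free resolution of $\CC^{(i)}$.

{\rm(b)} Suppose that the columns of $B$ other than $\omega_m$, together with vectors $e_1,\ldots,e_k$,
form a basis of $E$. Let $g_1,\ldots,g_k\in A$ be the coefficients of $e_1,\ldots,e_k$ in $\omega_m$. Then
$L(B)$ is homotopy equivalent to the Koszul complex of $g_1,\ldots,g_k$.
\end{lemma}

\begin{proof}
For $0\le r<m$ put $E_r=E/(\eta,\omega_1,\ldots,\omega_r)$. There is a commutative square
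$$
\begin{CD}
K^{k-1}(E;\eta,\omega) @>{\theta}>> K^n(E;\eta)\\
@V{q}VV @VV{q}V\\
K^{k-1}(E_r;\omega_{r+1},\ldots,\omega_m) @>{\theta_r}>> \wedge^nE_0,
\end{CD}
$$
where $\theta_r(\beta)=\omega_1\wedge\ldots\wedge\omega_m\wedge\beta$ in degree $0$ and $\theta_r=0$ in
positive degrees. Take $r=0$ in case (a) and $r=m-1$ in case (b). By Lemma~\ref{cancel} the vertical arrows
are quasi-isomorphisms, so they give a quasi-isomorphism from $L(B)$ to the cone of $\theta_r$.

In case (a) this cone is $\CC^{(i)}$, up to the signs of the differentials.

In case (b) the module $E_r$ has the basis $e_1,\ldots,e_k$, and multiplication by
$\omega_1\wedge\ldots\wedge\omega_{m-1}$ identifies $\wedge^kE_r$ with $\wedge^nE_0$. The cone becomes
$$
\wedge^0E_r\to\wedge^1E_r\to\cdots\to\wedge^kE_r,
$$
with the last term in degree $0$. Each arrow is a non-zero constant times the exterior product with
$\sum g_le_l$, so this complex is isomorphic to the Koszul complex. Finally, a quasi-isomorphism of bounded
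complexes of free modules is a homotopy equivalence.
\end{proof}

\subsection{Generic translation}

\begin{proof}[Proof of Theorem~\ref{main}]
On $X\times\CM$, with points $(x,a)$, $a=(a_1,\ldots,a_s)$, consider the complex of free sheaves
$$
\CL=\bigotimes_{i=1}^sL(\Psi_i(x)+a_i).
$$
By Lemma~\ref{cone}(a), $\CL_{0,0}$ represents $\CCL$. Let
$$
Z=\{(x,a):\Psi(x)+a\in D\}\cong X\times D,\qquad \pi:Z\to\CM,\quad\pi(x,a)=a.
$$
At a point outside $Z$, one of the matrices $\Psi_i(x)+a_i$ has independent columns. By
Lemma~\ref{cone}(b) with $(g_1,\ldots,g_k)=(1,0,\ldots,0)$, the corresponding factor of $\CL$ is
contractible there. So the homology of $\CL$ is supported on $Z$, and the same holds after fixing $a$.
Since $\pi^{-1}(0)\subset\{(0,0)\}$, the homology of $\CL_{0,0}$ is finite-dimensional, and $\pi$ is finite
after shrinking $X$ and $\CM$ to neighbourhoods of their origins. Conservation of number gives,
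for small $a$,
\begin{equation}\label{sum}
\chi(\CCL)=\sum_{x:\ \Psi(x)+a\in D}\chi(\CL_{a,x}).
\end{equation}

Let $D^\circ\subset D$ be the dense Zariski open subset on which, in every matrix, all the columns but the
last are independent. Near a point of $D^\circ$, complete these columns of the $i$-th matrix to a basis by
$k_i$ constant vectors, and take the coefficients of these vectors in the last column. For $i=1,\ldots,s$
together this gives $n$ functions $g=(g_1,\ldots,g_n)$ on an open subset of $\CM$, with zero set $D$.
The map $g$ is a submersion, as one sees by varying the last columns.

Thus $Z^\circ\cong(X\setminus\{0\})\times D^\circ$ is a manifold of dimension $\dim\CM$, and its complement
in $Z$ has smaller dimension. By Sard's theorem we can choose a small $a\notin\pi(Z\setminus Z^\circ)$
which is a regular value of $\pi|_{Z^\circ}$. Locally $Z^\circ$ is the zero set of the submersion
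$g(\Psi(x)+a)$. So regularity means that, at each point $x$ in \eqref{sum}, the $n$ functions
$g\circ(\Psi+a)$ are local coordinates on $X$.

This has two consequences. First, $\Psi+a$ is transversal to $D$, so the number of summands in \eqref{sum}
is the GSV-index. Second, by Lemma~\ref{cone}(b) applied to each factor, $\CL_{a,x}$ is homotopy equivalent
to the Koszul complex of a system of local coordinates. That complex is a resolution of $\C$, so every
summand equals $1$.
\end{proof}

\begin{remark}
The map $\pi$ also explains the formula \eqref{gsv}. The space $Z\cong X\times D$, defined by the maximal
minors, is Cohen--Macaulay, because $X$ and the generic determinantal varieties are
(\cite[Section 18.5]{Eis}). Hence the finite map $\pi$ is flat, and the length $\dim_\C R/I$ of its fibre
over $0$ equals the number of summands in \eqref{sum}.
\end{remark}

\section{The ordinary tensor product.}\label{sec:ordinary}

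For $R$-modules $M_1,\ldots,M_s$ put $\Tor_l(M_1,\ldots,M_s)=H_l(M_1\Lotimes_R\cdots\Lotimes_RM_s)$. Define
$$
\delta_{k_1,\ldots,k_s}(X)=\sum_{l\ge1}\ \sum_{t_1,\ldots,t_s}(-1)^{t_1+\ldots+t_s+l-1}
\dim_\C\Tor_l\bigl(\CC^{(1)}_{t_1},\ldots,\CC^{(s)}_{t_s}\bigr).
$$
Each $\CC^{(i)}_t$ is a direct sum of copies of some $\Om^j$, $j\le n$. Hence it is locally free outside
the origin, and it has a finite free resolution by Lemma~\ref{cancel}(b). So the sum is finite. It does not
involve the differentials of the complexes $\CC^{(i)}$, and therefore does not depend on the 1-forms.
It is zero if $s=1$ or if $X$ is smooth.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{main},
$$
\chi(\CC)=\indGSV(\{\omega^{(i)}_j\};X,0)+\delta_{k_1,\ldots,k_s}(X).
$$
\end{corollary}

\begin{proof}
Consider the hyperhomology spectral sequence
$$
E^1_{t,l}=\bigoplus_{t_1+\ldots+t_s=t}\Tor_l\bigl(\CC^{(1)}_{t_1},\ldots,\CC^{(s)}_{t_s}\bigr)
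\ \Longrightarrow\ H_{t+l}(\CCL).
$$
The row $l=0$ is the complex $\CC$. The other rows together are finite-dimensional and contribute
$-\delta_{k_1,\ldots,k_s}(X)$ to the Euler characteristic. As the limit is finite-dimensional, so is the
page $E^2$, and its Euler characteristic is $\chi(\CC)-\delta_{k_1,\ldots,k_s}(X)=\chi(\CCL)$.
Now apply Theorem~\ref{main}.
\end{proof}

The correction term cannot be omitted. The following computation does not use the results above.

\begin{example}\label{ex}
Let $X\subset\C^3$ be defined by $f=x^2+y^2+z^2$. Take $k_1=k_2=1$, $\omega^{(1)}=(dy,dz)$ and
$\omega^{(2)}=(dz,dx)$. Then $\det\Psi_1=2x$ and $\det\Psi_2=2y$, so the singular point is isolated and
$$
\indGSV(\{\omega^{(i)}_j\};X,0)=\dim_\C\C\{z\}/(z^2)=2.
$$

Let $S=\C\{x,y,z\}$ and let $\mm$ be its maximal ideal. The exterior product with $\frac12df$ maps
$\Om^2_{\C^3,0}$ onto $\mm\subset S\cong\Om^3_{\C^3,0}$. Its kernel is $df\wedge\Om^1_{\C^3,0}$, by the
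exactness of the Koszul complex of $x,y,z$. Hence $\Om^2\cong\mm/f\mm$, and $\CC^{(1)}$, $\CC^{(2)}$ are
the complexes $R\to\mm/f\mm$ given by $1\mapsto x$ and $1\mapsto y$. Therefore
$$
\CC=F/fF,\qquad F=[\,S\to\mm\oplus\mm\to\mm\otimes_S\mm\,].
$$
The multiplication $\mm\otimes_S\mm\to\mm^2$ has the kernel $\Tor^S_2(\C,\C)\cong\C^3$. It maps $F$ onto
the subcomplex $G=[\,S\to\mm\oplus\mm\to\mm^2\,]$ of the Koszul complex of $x,y$ over $S$. Since $f$
annihilates the kernel and is injective on the terms of $G$, we get an exact sequence
$$
0\to\C^3\to\CC\to G/fG\to0,
$$
with $\C^3$ in degree $0$. The only homology of $G$ is $H_0(G)=\mm^2/(x,y)\mm\cong z^2\C\{z\}$, on which
$f$ acts as multiplication by $z^2$. So $\chi(G/fG)=2$ and
$$
\chi(\CC)=3+2=5.
$$
By Corollary~\ref{cor}, this means that $\delta_{1,1}(X)=3$.
\end{example}

\end{document}
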